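\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Prol}{\mathrm{Prol}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\title[Structure formulas for extremal polynomials]
{A short proof of the structure formulas for extremal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Le Donne, Leonardi, Monti, and
Vittone on the extremal polynomials of a stratified Lie algebra and of its
Tanaka prolongation. The two sides of their structure formulas are shown to
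have the same Taylor coefficients at the origin, by sorting the letters of a
word. No representation of the group is used.
\end{abstract}

\maketitle

\section{Introduction}

We prove the structure formulas for extremal polynomials by comparing Taylor
coefficients at one point. Le Donne, Leonardi, Monti, and Vittone introduced
these polynomials in order to solve the adjoint equations in stratified groups,
and the formulas are the main result of their paper \cite{LLMV2}.

\medskip

Let $G$ be a connected and simply connected Lie group whose Lie algebra
$\g=\g_1\oplus\cdots\oplus\g_s$ is graded and generated by $\g_1$. We put
$n=\dim\g$ and $r=\dim\g_1$, and we regard the elements of $\g$ as left
invariant vector fields. The Tanaka prolongation
$\Prol(\g)=\bigoplus_{k\leq s}\g_k$ is a graded Lie algebra, possibly of
infinite dimension, whose layers have finite dimension and whose part of
positive degree is $\g$, see \cite{T}. We need nothing else about it.

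Choose a basis $\{X_j\}_{j\leq n}$ of $\Prol(\g)$ made of homogeneous elements,
numbered by consecutive integers so that the degree $d(j)$ of $X_j$ is
nondecreasing in $j$. Then $X_1,\ldots,X_r$ span $\g_1$ and $X_1,\ldots,X_n$
span $\g$. Throughout, ``$j\leq n$'' means that $j$ runs over all the indexes
of this basis. The structure constants are given by the finite sums
\[
 [X_i,X_j]=\sum_{k\leq n}c_{ij}^kX_k .
\]
Exponential coordinates of the second type identify $G$ with $\R^n$. For
$v\in\R^n$ and $j\leq n$, the extremal polynomial $P_j^v:\R^n\to\R$ is an
explicit polynomial whose coefficients are computed from iterated commutators,
see Definition \ref{def:P}.

\begin{teo}[\cite{LLMV2}]\label{teo:intro}
Let $v\in\R^n$. For all $i=1,\ldots,n$ and all $j\leq n$ we have
\begin{equation}\label{eq:structure}
 X_iP_j^v=\sum_{k\leq n}c_{ij}^kP_k^v\quad\text{on }\R^n.
\end{equation}
\end{teo}

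The complete statement, which includes uniqueness, is Theorem \ref{teo:main}.

The formulas were found in \cite{LLMV1} for free groups, Hall bases, and
$j\geq1$. The proof of the general case in \cite{LLMV2} is a triple nested
induction that ends in a commutator identity, proved by one more induction. A
much shorter argument is known for $j\geq 1$. Le Donne, Montgomery, Ottazzi,
Pansu, and Vittone \cite[Section 2.5]{LMOPV} observed that the functions
$x\mapsto v(\Ad_xX_j)$ satisfy \eqref{eq:structure} and are the extremal
polynomials. Hakavuori \cite[Section 2.1]{H} obtained their coordinate
expression directly, by expanding $\Ad_x$ as a product of exponentials.

That argument starts from the representation $\Ad$ of $G$ on $\g$, so it leaves
out the indexes $j\leq0$. To extend it to them, one has to produce a
representation of $G$ on $\Prol(\g)$. This can be done by applying, to each
subspace $\g_m\oplus\cdots\oplus\g_s$, the theorem that finite dimensional
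representations of a Lie algebra integrate to its simply connected group
\cite[Theorem 3.27]{W}. The work is then done by the integration theorem: the
existence of this representation is equivalent to the structure formulas, see
Remark \ref{rem:rep}.

The proof given here has no integration step, and it treats all $j\leq n$ in
the same way. The definition of $P_j^v$ says that
\begin{equation}\label{eq:idea}
 X_{i_1}\cdots X_{i_m}P_j^v(0)
 =v\big([X_{i_1},[\ldots,[X_{i_m},X_j]\ldots]]\big)
\end{equation}
whenever $n\geq i_1\geq\ldots\geq i_m\geq1$. The two sides obey the same rule
when neighboring indexes are exchanged, so \eqref{eq:idea} holds for indexes in
any order. Leaving the last index free gives \eqref{eq:structure}, one Taylor
coefficient at a time. Besides the fact that the group law is polynomial, we
use only the chain rule and the Jacobi identity.

The two devices involved are classical. Sorting a word is the easy half of the
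Poincar\'e--Birkhoff--Witt theorem. Describing a function by its invariant
derivatives at one point, that is, as a linear form on the enveloping algebra,
is the basis of Blattner's proof \cite{B} of the Guillemin--Sternberg
realization theorem; see \cite[Section 3.1]{D}. What we add is the observation
that they prove Theorem \ref{teo:intro} directly.

The purpose of the formulas in \cite{LLMV2} is the following description of
abnormal extremals.

\begin{teo}[\cite{LLMV2}]\label{teo:abn}
A horizontal curve $\gamma:[0,1]\to G$ with $\gamma(0)=0$ is an abnormal
extremal if and only if, for some nonzero $v\in\R^n$, all the polynomials
$P_i^v$ with $i\leq r$ vanish along $\gamma$.
\end{teo}

Section \ref{sec:structure} contains the proof of the structure theorem. For
completeness, in Section \ref{sec:abnormal} we recall how Theorem
\ref{teo:abn} follows from it.

\section{Taylor coefficients and structure formulas}\label{sec:structure}

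We quote one standard fact, which concerns $G$ alone. Since
$X_k,\ldots,X_n$ span an ideal of $\g$ for each $k=1,\ldots,n$, the map
\begin{equation}\label{eq:coord}
 (x_1,\ldots,x_n)\mapsto\exp(x_nX_n)\cdots\exp(x_1X_1)
\end{equation}
is a diffeomorphism of $\R^n$ onto $G$, and in these coordinates the product of
$G$ is a polynomial map, see \cite[Section 1.2]{CG}. In particular, $X_if$ is a
polynomial whenever $f$ is a polynomial and $i=1,\ldots,n$.

For $\alpha\in\N^n=\{0,1,2,\ldots\}^n$, let $[X_j,X_\alpha]$ be the element
obtained from $X_j$ by bracketing on the right $\alpha_1$ times with $X_1$,
then $\alpha_2$ times with $X_2$, and so on up to $X_n$.

Let $v$ be a linear form on $\Prol(\g)$, and write $v_k=v(X_k)$. A vector
$v\in\R^n$ is identified with the linear form that has $v_k=0$ for $k\leq0$.
This is the case considered in \cite{LLMV2}, but the restriction plays no role
in this section.

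\begin{defi}[{\cite[Definition 2.1]{LLMV2}}]\label{def:P}
For $j\leq n$, the extremal polynomial $P_j^v$ is
\[
 P_j^v(x)=\sum_{\alpha\in\N^n}\frac{(-1)^{|\alpha|}}{\alpha!}\,
 v\big([X_j,X_\alpha]\big)\,x^\alpha,\quad x\in\R^n.
\]
\end{defi}

The sum is finite, because $[X_j,X_\alpha]=0$ when $d(j)+|\alpha|>s$. The term
with $\alpha=0$ gives $P_j^v(0)=v_j$.

\begin{teo}[{\cite[Theorem 2.2]{LLMV2}}]\label{teo:main}
Let $v$ be a linear form on $\Prol(\g)$. The formulas \eqref{eq:structure} hold
for all $i=1,\ldots,n$ and $j\leq n$. Moreover, $\{P_j^v\}_{j\leq n}$ is the
only family of smooth functions on $\R^n$ that takes the values $v_j$ at $0$
and satisfies \eqref{eq:structure} for $i=1,\ldots,r$ and $j\leq n$.
\end{teo}

Uniqueness follows from \eqref{eq:structure} as in \cite{LLMV2}. Let
$\{Q_j\}_{j\leq n}$ be a different such family, and let $j$ be the largest
index for which $F=Q_j-P_j^v$ is not identically zero. By the grading,
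$c_{ij}^k=0$ when $i\geq1$ and $k\leq j$. Hence $X_1F=\ldots=X_rF=0$. These
vector fields generate $\g$, so $F$ is constant. As $F(0)=0$, this is a
contradiction.

We turn to \eqref{eq:structure}. A \emph{word} is a finite sequence
$w=i_1\ldots i_m$ of letters in $\{1,\ldots,n\}$. It defines a differential
operator on $G$ and a linear operator on $\Prol(\g)$,
\[
 X^w=X_{i_1}\cdots X_{i_m}\quad\text{and}\quad
 \ad^w=\ad_{i_1}\cdots\ad_{i_m},\qquad\text{where }\ad_iY=[X_i,Y].
\]
For the empty word both are the identity. We denote by $w(\alpha)$ the
nonincreasing word in which each letter $i$ occurs $\alpha_i$ times. By
antisymmetry, $(-1)^{|\alpha|}[X_j,X_\alpha]=\ad^{w(\alpha)}X_j$. Thus
Definition \ref{def:P} reads
\begin{equation}\label{eq:def}
 \partial^\alpha P_j^v(0)=v\big(\ad^{w(\alpha)}X_j\big),\quad\alpha\in\N^n.
\end{equation}

\begin{lemma}\label{lem:taylor}
If $f$ is smooth and $\alpha\in\N^n$, then
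$\partial^\alpha f(0)=X^{w(\alpha)}f(0)$.
\end{lemma}

\begin{proof}
For $g\in G$, the $m$-th derivative of $t\mapsto f(g\cdot\exp(tX_i))$ at $t=0$
is $X_i^mf(g)$. By \eqref{eq:coord}, differentiating $f$ with respect to $x_1$
a total of $\alpha_1$ times at $x_1=0$ therefore gives
\[
 (X_1^{\alpha_1}f)\big(\exp(x_nX_n)\cdots\exp(x_2X_2)\big).
\]
Doing the same with $x_2,\ldots,x_n$ in turn, we arrive at
$X_n^{\alpha_n}\cdots X_1^{\alpha_1}f(0)$.
\end{proof}

\begin{lemma}\label{lem:words}
For every word $w$ and every $j\leq n$ we have $X^wP_j^v(0)=v(\ad^wX_j)$.
\end{lemma}

\begin{proof}
Put $\Delta(w)=X^wP_j^v(0)-v(\ad^wX_j)$. By Lemma \ref{lem:taylor} and
\eqref{eq:def}, $\Delta$ vanishes on nonincreasing words. For any two letters
$h,k$ we have
\[
 X_hX_k-X_kX_h=\sum_{\ell=1}^nc_{hk}^\ell X_\ell
 \quad\text{and}\quad
 \ad_h\ad_k-\ad_k\ad_h=\sum_{\ell=1}^nc_{hk}^\ell\,\ad_\ell ,
\]
the second equality being the Jacobi identity. Hence, for all words $a,b$,
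\begin{equation}\label{eq:swap}
 \Delta(a\,hk\,b)-\Delta(a\,kh\,b)=\sum_{\ell=1}^nc_{hk}^\ell\,
 \Delta(a\,\ell\,b).
\end{equation}
Suppose that $w$ is a shortest word with $\Delta(w)\neq0$. The words on the
right of \eqref{eq:swap} are shorter than those on the left, so exchanging
neighboring letters does not change $\Delta$ on words of the same length as
$w$. Such exchanges turn $w$ into a nonincreasing word. Therefore
$\Delta(w)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $\alpha\in\N^n$. We apply Lemma \ref{lem:taylor} to $X_iP_j^v$, then Lemma
\ref{lem:words} to the word $w(\alpha)\,i$, and finally \eqref{eq:def}:
\[
 \partial^\alpha(X_iP_j^v)(0)
 =X^{w(\alpha)}X_iP_j^v(0)
 =v\big(\ad^{w(\alpha)}[X_i,X_j]\big)
 =\sum_{k\leq n}c_{ij}^k\,\partial^\alpha P_k^v(0).
\]
The two sides of \eqref{eq:structure} are thus polynomials with the same
coefficients.
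\end{proof}

\begin{remark}\label{rem:rep}
The representation required by the method of \cite{LMOPV,H} is a consequence of
the theorem. Let $R(x)=e^{x_n\ad_n}\cdots e^{x_1\ad_1}$, where the exponential
series are finite on each element of $\Prol(\g)$. By \eqref{eq:def}, we have
$P_j^v(x)=v(R(x)X_j)$. For fixed $x$, the functions $y\mapsto P_j^v(x\cdot y)$
satisfy the structure formulas by left invariance. At $y=0$ they take the
values $u_j$, where $u=v\circ R(x)$. By uniqueness,
$P_j^v(x\cdot y)=P_j^u(y)$. Since $v$ and $j$ are arbitrary, this means that
\[
 R(x\cdot y)=R(x)R(y),\quad x,y\in G.
\]
Conversely, differentiating this identity along $y=\exp(tX_i)$ at $t=0$ gives
\eqref{eq:structure} for every linear form $v$.
\end{remark}

\section{Dual curves and abnormal extremals}\label{sec:abnormal}

The definitions and the argument in this section are those of
\cite[Section 3]{LLMV2}. A Lipschitz curve $\gamma:[0,1]\to G$ is
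\emph{horizontal} if $\dot\gamma=\sum_{j=1}^rh_jX_j(\gamma)$ a.e., for some
$h_1,\ldots,h_r\in L^\infty([0,1])$. Its \emph{adjoint equations} are
\begin{equation}\label{eq:adjoint}
 \dot\lambda_i=-\sum_{j=1}^r\sum_{k=1}^nc_{ij}^kh_j\lambda_k
 \quad\text{a.e.},\qquad i=1,\ldots,n.
\end{equation}
The curve is an \emph{abnormal extremal} if \eqref{eq:adjoint} has a nowhere
vanishing Lipschitz solution $\lambda:[0,1]\to\R^n$ with
$\lambda_1=\ldots=\lambda_r=0$. The system is linear with bounded coefficients.
Hence a solution is determined by $\lambda(0)$, and it never vanishes if
$\lambda(0)\neq0$.

\begin{proof}[Proof of Theorem \ref{teo:abn}]
Let $v\in\R^n$, and put $\lambda_i=P_i^v(\gamma)$ for all $i\leq n$. Then
$\lambda_i(0)=v_i$, and by the chain rule and \eqref{eq:structure} we have a.e.
\begin{equation}\label{eq:along}
 \dot\lambda_i=\sum_{j=1}^rh_jX_jP_i^v(\gamma)
 =-\sum_{j=1}^r\sum_{k\leq n}c_{ij}^kh_j\lambda_k .
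\end{equation}
Only indexes $k$ with $d(k)=d(i)+1$ contribute to the last sum. For $i\geq1$
they are positive, so $(\lambda_1,\ldots,\lambda_n)$ is the solution of
\eqref{eq:adjoint} with initial value $v$. Therefore $\gamma$ is abnormal if
and only if $\lambda_1=\ldots=\lambda_r=0$ for some $v\neq0$.

It remains to see that, in this case, $\lambda_i=0$ also for $i\leq0$. For such
$i$, the indexes that contribute to \eqref{eq:along} satisfy $i<k\leq r$. By
descending induction on $i$, the function $\lambda_i$ is constant, and its
value is $v_i=0$.
\end{proof}

\end{document}
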